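\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb,amsmath,esint,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\data}{\mathrm{data}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[Gradient estimates in the full range of exponents]{Gradient estimates for parabolic problems with Orlicz growth in the full range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove interior Calder\'on--Zygmund estimates for parabolic equations and Uhlenbeck systems with Orlicz growth of any lower index $p>1$. The nonlinearity is measurable in time and has small mean oscillation in space. The estimates have no scaling deficit and cover all integrability exponents above the natural one. They involve an integrability condition on the solution, which can be dropped if $p\ge\frac{2n}{n+2}$, and in general not otherwise.
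\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper is concerned with the integrability of the gradient of weak solutions to
\begin{equation}\label{maineq}
\partial_t u-\div A(z,Du)=-\div\left(\frac{g(|F|)}{|F|}F\right)\quad\text{in }\ \Omega_I:=\Omega\times I.
\end{equation}
Here $\Omega\subset\R^n$ is open, $n\ge2$, $I$ is an open interval, $z=(x,t)$, and $Du$ is the spatial gradient of $u:\Omega_I\to\R^N$, $N\ge1$. The function $g\in C([0,\infty))$ vanishes at $0$, is positive and locally Lipschitz on $(0,\infty)$, and satisfies
\begin{equation}\label{gcond}
p-1\le\frac{sg'(s)}{g(s)}\le q-1\quad\text{for a.e. }s>0,\qquad 1<p\le q<\infty.
\end{equation}
We put $\phi(s):=\int_0^sg(\tau)\,d\tau$ and $h(s):=g(s)/s$. The Carath\'eodory map $A:\Omega_I\times\R^{Nn}\to\R^{Nn}$ is of class $C^1$ in $\xi\ne0$, and
\begin{equation}\label{Acond}
|A(z,\xi)|+|\xi||D_\xi A(z,\xi)|\le\Lambda g(|\xi|),\qquad D_\xi A(z,\xi)\zeta\cdot\zeta\ge\nu h(|\xi|)|\zeta|^2
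\end{equation}
for all $z$, $\xi\neq 0$ and $\zeta$, where $0<\nu\le\Lambda$. For systems we also require the Uhlenbeck structure:
\begin{equation}\label{Uhl}
A(z,\xi)=a(z,|\xi|)\,\xi\ \text{ with a scalar function $a$, if }N\ge2.
\end{equation}
The model is $A(z,\xi)=a(z)h(|\xi|)\xi$, which gives the parabolic $p$-Laplace system for $a\equiv1$ and $g(s)=s^{p-1}$.

Let $\phi(|F|)\in L^1_\loc(\Omega_I)$. A local weak solution is a function $u\in L^\infty_\loc(I;L^2_\loc(\Omega))\cap L^1_\loc(I;W^{1,1}_\loc(\Omega))$ with $\phi(|Du|)\in L^1_\loc(\Omega_I)$ that satisfies \eqref{maineq} in the sense of distributions. The Calder\'on--Zygmund problem asks whether
\begin{equation}\label{implication}
\phi(|F|)\in L^\psi_\loc(\Omega_I)\ \ \Longrightarrow\ \ \phi(|Du|)\in L^\psi_\loc(\Omega_I)
\end{equation}
for Orlicz functions $\psi$ with indices in $(1,\infty)$.

For $p>\frac{2n}{n+2}$ the answer is positive. The power case is due to Acerbi and Mingione \cite{AM}, who built on the higher integrability theorem of Kinnunen and Lewis \cite{KL}. See \cite{BOR,Bo,BBKOS} for global versions and for coefficients that are only measurable in time. Oh and Ok \cite{OO} proved \eqref{implication} under Orlicz growth, for equations with $p>\frac{2n}{n+2}$ and for model systems with $p\ge2$, when $A$ has small mean oscillation in both $x$ and $t$. Their proof rests on the higher integrability in \cite{HO} and on Lipschitz estimates such as that in \cite{BL}. Lipschitz estimates for Orlicz systems with $p>\frac{2n}{n+2}$ were obtained later in \cite{OSS}.

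Less is known for $p\le\frac{2n}{n+2}$. Chen, Nguyen and Zhao \cite{CNZ} proved global $L^\gamma$-estimates for the gradient in the $p$-Laplace system under the restriction $\gamma>\frac{n(2-p)}2$. B\"ogelein, Duzaar, Gianazza and Liao \cite{BDGL} considered $p$-growth with measurable coefficients. They showed that $u$ is locally bounded and $Du\in L^{p+\epsilon}_\loc$, provided that $F\in L^\gamma_\loc$ with $\gamma>n+p$ and $u\in L^r_\loc$ with $r>\frac{n(2-p)}p$. For bounded solutions and coefficients that are H\"older continuous in $x$, Schauder estimates hold for all $p>1$; see \cite{BDGLS} for the $p$-Laplace system and Antonini \cite{An} for equations with Orlicz growth. We know of no Calder\'on--Zygmund estimate for $p<\gamma\le\frac{n(2-p)}2$, even for the $p$-Laplace equation, and of none for Orlicz growth with $p\le\frac{2n}{n+2}$.

Our result covers all $p>1$ and all the functions $\psi$ above. For $z_0=(x_0,t_0)$ write $Q_{r,\rho}=Q_{r,\rho}(z_0):=B_r(x_0)\times(t_0-\rho^2,t_0+\rho^2)$ and $Q_r:=Q_{r,r}$. We abbreviate $\data:=(n,N,\nu,\Lambda,p,q)$. The terminology for $\psi$ is recalled in Section~\ref{subsec2.2}.

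\begin{definition}\label{def:van}
We say that $A$ is \emph{$(\delta,R_0)$-vanishing in $x$} if $\fint_{Q_{r,\rho}}\theta(A;B_r)\,dz\le\delta$ for all $Q_{r,\rho}\subset\Omega_I$ with $r,\rho\le R_0$, where
\[
\theta(A;B_r)(x,t):=\sup_{\xi\ne0}\frac1{g(|\xi|)}\left|A(x,t,\xi)-\fint_{B_r}A(y,t,\xi)\,dy\right|.
\]
\end{definition}

No regularity in $t$ is imposed. A nonlinearity that is $(\delta,R_0)$-vanishing in the sense of \cite{OO} is $(2\delta,R_0)$-vanishing in $x$.

\begin{theorem}\label{mainthm}
Assume \eqref{gcond}--\eqref{Uhl}, and let $\psi$ be a weak $\Phi$-function satisfying $\mathrm{(aInc)}_{p_1}$ and $\mathrm{(aDec)}_{q_1}$ with constant $L$, where $1<p_1\le q_1$. There is $\delta=\delta(\data,q_1)>0$ with the following property. If $A$ is $(\delta,R_0)$-vanishing in $x$ and $u$ is a local weak solution to \eqref{maineq}, then
\[
\phi(|F|),\ |u|^2\in L^\psi_\loc(\Omega_I)\ \ \Longrightarrow\ \ \phi(|Du|)\in L^\psi_\loc(\Omega_I).
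\]
Moreover, for all $Q_{2R,2S}\Subset\Omega_I$ with $R,S\le R_0$ and all $u_0\in\R^N$,
\begin{equation}\label{mainest}
\int_{Q_{R,S}}\psi(\phi(|Du|))\,dz\le c\int_{Q_{2R,2S}}\psi\left(\phi\Big(\frac{|u-u_0|}R\Big)+\frac{|u-u_0|^2}{S^2}+\phi(|F|)\right)dz,
\end{equation}
where $c=c(\data,p_1,q_1,L)$.
\end{theorem}

For $\psi(s)=s$, \eqref{mainest} would be the Caccioppoli inequality. Like that inequality, it has no scaling deficit and holds on cylinders of any shape. The next theorem describes the role of the condition $|u|^2\in L^\psi_\loc$.

\begin{theorem}\label{thm2}
In the setting of Theorem~\ref{mainthm}, let $\phi(|F|)\in L^\psi_\loc(\Omega_I)$.
\begin{itemize}
\item[(1)] If $p\ge\frac{2n}{n+2}$, or if $u\in L^\infty_\loc(I;L^r_\loc(\Omega))$ for some $r\ge2$ with $r>\frac{n(2-p)}p$, then $\phi(|Du|)\in L^\psi_\loc(\Omega_I)$.
\item[(2)] If $p\ge\frac{2n}{n+2p_1}$, or if $|u(\cdot,t_*)|^2\in L^\psi_\loc(\Omega)$ for a single $t_*\in I$, then
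\[
\phi(|Du|)\in L^\psi_\loc(\Omega_I)\ \ \Longleftrightarrow\ \ |u|^2\in L^\psi_\loc(\Omega_I).
\]
\item[(3)] Let $\Omega_I=\R^{n+1}$, $R_0=\infty$, $u\in L^\infty(\R;L^2(\R^n))$ and $\phi(|Du|)\in L^1(\R^{n+1})$. Then, for every $p>1$,
\[
\int_{\R^{n+1}}\psi(\phi(|Du|))\,dz\le c\int_{\R^{n+1}}\psi(\phi(|F|))\,dz.
\]
\item[(4)] Let $p>\frac{2n}{n+2}$, $Q_{2R}\Subset\Omega_I$ and $R\le R_0$. Set $\mathcal D(s):=\min\{s^2,\phi(s)^{\frac{n+2}2}s^{-n}\}$, and let $\lambda_0>0$ satisfy $\mathcal D(\lambda_0)\ge\fint_{Q_{2R}}[\phi(|Du|)+\phi(|F|)]\,dz$. Then
\[
\int_{Q_R}\psi(\phi(|Du|))\,dz\le c\,\frac{\psi(\phi(\lambda_0))}{\phi(\lambda_0)}\int_{Q_{2R}}\phi(|Du|)\,dz+c\int_{Q_{2R}}\psi(\phi(|F|))\,dz.
\]
\end{itemize}
In \textup{(3)} and \textup{(4)}, $c=c(\data,p_1,q_1,L)$.
\end{theorem}

\begin{remark}
Part (4) is the estimate of \cite{OO}, now for nonlinearities that are measurable in time and also for singular systems. Part (1) includes all locally bounded solutions, and all solutions at the endpoint $p=\frac{2n}{n+2}$. Solutions of the scalar $p$-Laplace equation are known to be locally bounded at this endpoint; see \cite[Section 1]{BDGL} and the reference given there. Part (3) applies to the Cauchy problem with zero initial datum, after extension by zero.

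For $g(s)=s^{p-1}$ and any $\gamma>p>1$, estimate \eqref{mainest} reads
\[
\int_{Q_{R,S}}|Du|^\gamma\,dz\le c\int_{Q_{2R,2S}}\left[\Big(\frac{|u-u_0|}R\Big)^\gamma+\Big(\frac{|u-u_0|}S\Big)^{\frac{2\gamma}p}+|F|^\gamma\right]dz.
\]
Thus the restriction $\gamma>\frac{n(2-p)}2$ of \cite{CNZ} is needed neither in the interior nor on the whole space. We do not treat lateral boundaries.
\end{remark}

\begin{remark}
The bounds on $p$ in (1) and (2) are sharp for the $p$-Laplace equation. Let $1<p<\frac{2n}{n+2}$ and $\alpha:=\frac p{2-p}$, so that $2\alpha<n$. The known singular solution (see e.g.\ \cite{BDGL})
\[
u(x,t)=\big[(2-p)\alpha^{p-1}(n-\alpha)(1-t)\big]^{\frac1{2-p}}|x|^{-\alpha},\qquad t<1,
\]
is a local weak solution with $F=0$, and locally $|Du|^p\approx|u|^2\approx|x|^{-2\alpha}$. So \eqref{implication} fails without a condition on $u$. Next let $p<\gamma<\frac{n(2-p)}2$. The stationary function $u=|x|^{-np/(2\gamma)}$ solves \eqref{maineq} with $F=Du\in L^\gamma_\loc$, but $|u|^2\notin L^{\gamma/p}_\loc$.
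\end{remark}

Let us describe the proof. We use the stopping time argument of \cite{KL,AM}. For $p\le\frac{2n}{n+2}$, the known Lipschitz estimates require more than a bound on the energy, so we also have to control the oscillation of the solution on the stopping cylinders. Supremum bounds were used in gradient estimates in \cite{SS,BDGL}. Here we stop at a \emph{small} multiple of the intrinsic level, and De Giorgi's lemma then carries an oscillation bound from each scale to the next.

This works when $u$ and $F$ are bounded. In general neither is, so at each level we truncate both and solve a new problem with the truncated data. Splitting the data according to the level is the idea of nonlinear interpolation \cite{Ta}, and the equation for a truncation of $u$ is familiar from renormalized solutions \cite{BM}. The errors are supported where $u$ or $F$ is large, and a Caccioppoli inequality controls their sum. No higher integrability theorem is used.

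Section~\ref{sec2} collects notation and auxiliary estimates, and Section~\ref{sec3} contains the comparison arguments. Theorems~\ref{mainthm} and~\ref{thm2} are proved in Sections~\ref{sec4} and~\ref{sec5}.

\section{Preliminaries}\label{sec2}

\subsection{Notation}\label{subsec2.1}
Replacing $p$ by $\min\{p,2\}$ and $q$ by $\max\{q,2\}$ preserves all the hypotheses, so we assume $p\le2\le q$. Constants $c$ depend only on $\data$ unless stated otherwise. We write $f^\sigma$ for the space-time mollification of $f$, $\cM$ for the Hardy--Littlewood maximal operator in $x$, and $\partial_{\mathrm p}Q$ for the parabolic boundary of $Q$.

A \emph{solution in $Q$} is a weak solution to \eqref{maineq} whose defining integrability properties hold on all of $Q$. Local weak solutions belong to $C(I;L^2_\loc(\Omega))$. Test functions that depend on the solution are justified by Steklov averages, as in \cite{DiB}. We use the standard solvability of the Cauchy--Dirichlet problem on a cylinder, by the Galerkin and monotonicity method (cf.\ \cite{Li,EM}). The boundary datum will be either smooth or a solution in a larger cylinder.

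For $\lambda,\rho>0$ let $Q^\lambda_\rho(z_0):=Q_{\rho,\rho/\sqrt{h(\lambda)}}(z_0)$. With $Z:=z_0+(\rho x,\rho^2t/h(\lambda))$, the substitution
\begin{equation}\label{scaling}
\tilde u(z)=\frac{u(Z)}{\lambda\rho},\quad\tilde F(z)=\frac{F(Z)}\lambda,\quad\tilde A(z,\xi)=\frac{A(Z,\lambda\xi)}{g(\lambda)},\quad\tilde g(s)=\frac{g(\lambda s)}{g(\lambda)}
\end{equation}
turns a solution in $Q^\lambda_{r\rho}(z_0)$ into a solution in $Q_r(0)$. It preserves \eqref{gcond}--\eqref{Uhl} and the averages of $\theta$. Moreover $\tilde g(1)=1$ and $\tilde\phi(s)=\phi(\lambda s)/(\lambda g(\lambda))$. If $g(1)=1$ and $\lambda=1$, this is the usual parabolic scaling and $\tilde g=g$.

\subsection{Orlicz functions}\label{subsec2.2}
Following \cite{HH}, we say that $\psi$ satisfies $\mathrm{(aInc)}_\gamma$ with constant $L\ge1$ if $\psi(s)/s^\gamma\le L\psi(t)/t^\gamma$ for $0<s<t$, and $\mathrm{(aDec)}_\gamma$ if this holds for $0<t<s$. For $L=1$ we write $\mathrm{(Inc)}_\gamma$ and $\mathrm{(Dec)}_\gamma$. A weak $\Phi$-function is a nondecreasing function with $\mathrm{(aInc)}_1$, $\psi(0)=\psi(0+)=0$ and $\psi(\infty)=\infty$. We write $f\in L^\psi$ if $\psi(|f|)$ is integrable.

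Suppose that $\psi$ satisfies (aInc) and (aDec) with exponents in $(1,\infty)$. Then $\psi$ is comparable to a convex function, and the maximal theorem $\int\psi(\cM f)\,dx\le c(n,\psi)\int\psi(|f|)\,dx$ holds. The constant depends on $\psi$ only through the exponents and $L$.

The function $\phi$ satisfies $\mathrm{(Inc)}_p$ and $\mathrm{(Dec)}_q$, and its conjugate $\phi^*$ satisfies $\mathrm{(Inc)}_{q'}$ and $\mathrm{(Dec)}_{p'}$. Also $p\phi(s)\le sg(s)\le q\phi(s)$ and $\phi^*(g(s))\le sg(s)$. Hence Young's inequality gives, for $a,b\ge0$, $\epsilon>0$ and $0\le\eta\le1$,
\begin{equation}\label{Young}
\eta^{q-1}g(a)b\le\epsilon\eta^q\phi(a)+c(\epsilon)\phi(b),\qquad\eta^{p'-1}a\,g(b)\le\epsilon\eta^{p'}\phi(a)+c(\epsilon)\phi(b).
\end{equation}
If $g(1)=1$, then $\phi(s)\le s$ for $s\le1$, $s^p/q\le\phi(s)\le s^q$ for $s\ge1$, and
\begin{equation}\label{small}
s^p+g(s)\le\epsilon+c(\epsilon)\phi(s)\quad\text{for all }s\ge0.
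\end{equation}

Let $V(\xi):=h(|\xi|)^{1/2}\xi$. It is well known (see \cite{DE}) that $|V(\xi)|^2\approx\phi(|\xi|)$ and
\begin{equation}\label{mono}
|V(\xi)-V(\zeta)|^2\approx h(|\xi|+|\zeta|)|\xi-\zeta|^2\le c\,(A(z,\xi)-A(z,\zeta))\cdot(\xi-\zeta).
\end{equation}
In particular $\phi(|\xi|)\le c|V(\xi)-V(\zeta)|^2$ if $|\xi|\ge2|\zeta|$. Therefore, for $s,b\ge0$,
\begin{align}
\phi(|\xi|)\one_{\{|\xi|>2s\}}&\le c|V(\xi)-V(\zeta)|^2+c\,\phi(|\zeta|)\one_{\{|\zeta|>s\}},\label{V1}\\
b|\xi-\zeta|&\le\epsilon|V(\xi)-V(\zeta)|^2+c(\epsilon)\phi^*(b)+3b\min\{|\xi|,|\zeta|\}.\label{V2}
\end{align}

We also need a form of Hedberg's inequality \cite{He}. Let $B$ be a ball, $f\in W^{1,1}(B)$, $\|f\|_{L^r(B)}\le m$ and $M:=\cM(|Df|\one_B)$. Then
\begin{equation}\label{Hedberg}
|f|\le c(r,B)\,m^{\frac r{n+r}}(m+M)^{\frac n{n+r}}\quad\text{a.e. in }B.
\end{equation}
Indeed, comparing $f(x)$ with its mean over $B\cap B_\rho(x)$ gives $|f|\le c\rho M+c\rho^{-n/r}m$ for $0<\rho\le1$, and we take $\rho=(m/(m+M))^{r/(n+r)}$.

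\subsection{Preliminary regularity results}
We begin with a Caccioppoli inequality on superlevel sets of $|u|$.

\begin{lemma}\label{lem:cacc}
Let $u$ be a solution in a cylinder $Q$, let $0\le k<l$, and let $\eta\in C_0^\infty(Q)$ with $0\le\eta\le1$. Then
\[
\begin{split}
&\sup_t\int_{\{|u(\cdot,t)|>l\}}\eta^q|u|^2\,dx+\int_{\{|u|>l\}}\eta^q\phi(|Du|)\,dz\\
&\qquad\le c\Big(\frac l{l-k}\Big)^{p'+1}\int_{\{|u|>k\}}\big[\phi(|D\eta||u|)+|\partial_t\eta||u|^2+\eta^q\phi(|F|)\big]\,dz.
\end{split}
\]
If $u$ agrees on $\partial_{\mathrm p}Q$ with a function bounded by $k$, one may also take $\eta\equiv1$.
\end{lemma}

\begin{proof}
Let $\chi:=(1-k/|u|)_+$ and test the equation with $\eta^q\chi^{p'}u$ up to time $t$. The parabolic term produces $P(|u|)$, where $P(s):=\int_0^s(1-k/\tau)_+^{p'}\tau\,d\tau$. We have $c^{-1}\chi^{p'+1}|u|^2\le P(|u|)\le|u|^2\one_{\{|u|>k\}}$. Next,
\[
A(z,Du)\cdot D(\chi^{p'}u)\ge\chi^{p'}A(z,Du)\cdot Du\ge c^{-1}\chi^{p'}\phi(|Du|).
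\]
Indeed, the omitted term is a nonnegative multiple of $A(z,Du)\cdot Du$ if $N=1$, and of $a(z,|Du|)|D|u||^2$ under \eqref{Uhl}. The remaining spatial terms vanish on $\{|u|\le k\}$. Elsewhere they are bounded by
\[
c\eta^q\chi^{p'-1}|Du|\,g(|F|)+c\eta^{q-1}\chi^{p'}\big(g(|Du|)+g(|F|)\big)|D\eta||u|.
\]
We apply \eqref{Young}, absorb the terms containing $Du$, and use that $\chi\ge(l-k)/l$ on $\{|u|>l\}$.
\end{proof}

For $k=0$ and $l\to0$ this is the usual Caccioppoli inequality. For $\eta\equiv1$ and $F=0$ it gives the maximum principle for $|u|$.

\begin{lemma}[De Giorgi lemma]\label{lem:DG}
Let $g(1)=1$ and $\kappa\in(0,1]$. There is $\mu=\mu(\data,\kappa)\in(0,1)$ such that the following holds.
\begin{itemize}
\item[(1)] If $w$ is a solution in $Q_3$ whose Cauchy--Dirichlet datum is bounded by $\kappa/2$, and $|F|\le\mu$, then $|w|\le\kappa$ in $Q_3$.
\item[(2)] If $w$ is a solution in $Q_2$ with $|w|\le4$, $|F|\le1$ and $|\{|w|>\kappa/2\}|\le\mu$, then $|w|\le\kappa$ in $Q_1$.
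\end{itemize}
\end{lemma}

\begin{proof}
In case (1) let $U_i:=Q_3$, $\eta_i:=1$ and $\gamma:=\mu$. In case (2) let $U_i:=Q_{1+2^{-i}}$ and $\gamma:=1$, and let $\eta_i\in C^\infty_0(U_i)$ be a standard cut-off function equal to $1$ on $U_{i+1}$. For $i\ge0$ put
\[
k_i:=\kappa(1-2^{-i-1}),\qquad l_i:=\tfrac12(k_i+k_{i+1}),\qquad E_i:=U_i\cap\{|w|>k_i\},
\]
and denote the time slices of $E_i$ by $E_i(t)$. By Lemma~\ref{lem:cacc}, with $c$ and $b$ depending on $\data$ and $\kappa$,
\[
\sup_t|E_{i+1}(t)|+\int_{\{|w|>l_i\}}\eta_i^q\phi(|Dw|)\,dz\le cb^i\gamma|E_i|.
\]
The function $f_i:=\eta_i^q\min\{1,(|w|-l_i)_+/(k_{i+1}-l_i)\}$ vanishes on the lateral boundary and equals $1$ on $E_{i+1}$. Since $s\le1+q\phi(s)$, we have $\int|Df_i|\,dz\le cb^i|E_i|$, with a larger $b$. The Sobolev inequality in $W^{1,1}_0$ on each slice yields
\[
|E_{i+1}|\le c\sup_t|E_{i+1}(t)|^{\frac1n}\int|Df_i|\,dz\le cb^{2i}\gamma^{\frac1n}|E_i|^{1+\frac1n}.
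\]
Thus $Y_i:=\gamma|E_i|$ satisfies $Y_{i+1}\le cb^{2i}Y_i^{1+1/n}$ and $Y_0\le c\mu$. For small $\mu$ this forces $Y_i\to0$, by \cite[Chapter I, Lemma 4.1]{DiB}.
\end{proof}

\begin{lemma}\label{lem:Poin}
Let $g(1)=1$, let $u$ be a solution in $Q_r$ with $1\le r\le5$, and set $E:=\int_{Q_r}[\phi(|Du|)+\phi(|F|)]\,dz$. There is a weighted mean $u_0$ of $u$ such that $\int_{Q_r}\phi(|u-u_0|)\,dz\to0$ as $E\to0$, at a rate depending only on $\data$.
\end{lemma}

\begin{proof}
Fix $0\le\zeta\in C_0^\infty(B_1)$ with integral one, and let $\ell(t):=\int u(\cdot,t)\zeta\,dx$ and $u_0:=\ell(0)$. Poincar\'e's inequality on slices gives $\int_{Q_r}\phi(|u-\ell(t)|)\,dz\le cE$. The equation gives $|\ell(t)-u_0|\le c\int_{Q_r}[g(|Du|)+g(|F|)]\,dz$. We conclude by \eqref{small}.
\end{proof}

The following energy estimate will be used twice. Let $\bar u$ and $f$ be smooth on $\overline Q$, let $G\in L^{\phi^*}(Q)$, and suppose that
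\[
\partial_t\bar u-\div A(z,D\bar u)=-\div\big(h(|F|)F+G\big)+f\quad\text{in }Q.
\]
Let $w$ solve \eqref{maineq} in $Q$ with $w=\bar u$ on $\partial_{\mathrm p}Q$. Testing with $\bar u-w$ and using \eqref{mono} and \eqref{V2}, we get
\begin{equation}\label{energy}
\int_Q|V(D\bar u)-V(Dw)|^2\,dz\le c\int_Q\big[\phi^*(|G|)+|G||D\bar u|+|f||\bar u-w|\big]\,dz.
\end{equation}

The last result of this section is known for equations \cite{An} and for the $p$-Laplace system \cite{Choe,DiB,BDGLS}. We need it for Orlicz systems too, so we give a proof. It follows the classical scheme of \cite{Choe,DiB}.

\begin{theorem}[Lipschitz regularity]\label{thmLip}
Let $g(1)=1$, $A=A(t,\xi)$, $F=0$ and $0<d<r\le4$. If $v$ is a solution in $Q_r$ with $|v|\le4$, then $|Dv|\le\Gamma(d)$ a.e.\ in $Q_{r-d}$, where $\Gamma(d)\ge1$ depends only on $\data$ and $d$.
\end{theorem}

\begin{proof}
In Steps 1--3 we assume that $A(t,\cdot)\in C^1(\R^{Nn})$ and that $h$ lies between two positive constants. These constants will not enter the final bound.

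\emph{Step 1.} By difference quotients, $Dv\in L^\infty L^2\cap L^2W^{1,2}$ locally, and $\partial_tD_lv=\div(D_\xi A(t,Dv)DD_lv)$. Let $\omega:=\max\{1,|Dv|\}$ and $f:=\min\{\omega,k\}^\beta$, with $\beta\ge0$ and $k>1$. Test with $\eta^2fD_lv$, where $\eta\geq 0$ is a cut-off function, and sum over $l$. With $e:=D|Dv|$, the term containing $Df$ is a nonnegative multiple of
\[
D_\xi A\,e\cdot e\quad\text{if }N=1,\qquad a|Dv||e|^2+(\partial_sa)|(Dv)e|^2\quad\text{if }A=a(t,|\xi|)\xi.
\]
Both are nonnegative, the second because $a>0$ and $a+s\,\partial_sa>0$. Dropping this term and using Young's inequality, we obtain
\begin{equation}\label{second}
\frac1{\beta+2}\sup_t\int\eta^2f\omega^2\,dx+\int\eta^2f\,h(|Dv|)|D^2v|^2\,dz\le c\int f\big[|D\eta|^2\phi(\omega)+\eta|\partial_t\eta|\omega^2\big]\,dz.
\end{equation}
We combine this with the embedding
\begin{equation}\label{embed}
\int|y|^{2+\frac4n}\,dz\le c\Big(\sup_t\int y^2\,dx\Big)^{\frac2n}\int|Dy|^2\,dz
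\end{equation}
for $y=\eta f^{1/2}\omega$, and let $k\to\infty$. By the temporary assumption on $h$, $\omega\in L^{\beta+2}_\loc$ implies $\omega\in L^{(\beta+2)(1+2/n)}_\loc$. So all powers of $\omega$ are locally integrable, and \eqref{second} holds with $f=\omega^\beta$.

\emph{Step 2.} In this step constants also depend on $\beta$ and $d$. Let $\gamma(s):=\int_1^{\max\{s,1\}}g(\tau)\tau^\beta\,d\tau$. Then $\gamma(s)+s\gamma'(s)\le c\phi(s)s^\beta\one_{\{s>1\}}$, and $\phi(s)s^\beta\le c\gamma(s)$ for $s\ge2$. Integrating by parts in $\int\eta^2\gamma(|Dv|)Dv\cdot Dv\,dz$ and using $|v|\le4$, we get
\[
\int\eta^2\phi(\omega)\omega^{\beta+2}\,dz\le c\int\eta^2\,dz+c\int_{\{|Dv|>1\}}\phi(\omega)\omega^\beta\big(\eta^2|D^2v|+\eta|D\eta|\omega\big)\,dz.
\]
By Young's inequality, \eqref{second} and $\omega\le q\phi(\omega)$, this implies
\[
\int\eta^2\phi(\omega)\omega^{\beta+2}\,dz\le c\int\big(\eta^2+|D\eta|^2+\eta|\partial_t\eta|\big)\phi(\omega)\omega^{\beta+1}\,dz.
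\]
Take $\eta=\zeta^m$, where $m:=q+\beta+2$ and $\zeta\in C_0^\infty(Q_r)$ is a cut-off function equal to $1$ on $Q_{r-d/2}$. The right side is at most $c_1\int\zeta^{2m-2}\phi(\omega)\omega^{\beta+1}\,dz$. The part over $\{\zeta^2\omega>2c_1\}$ is absorbed on the left. On the complement, the integrand is at most $(\zeta^2\omega)^{m-1}\le(2c_1)^{m-1}$. Hence $\int_{Q_{r-d/2}}\omega^\beta\,dz\le c(\beta,d)$ for every $\beta$.

\emph{Step 3.} Apply \eqref{embed} to $y=\eta\omega^{(\beta+p)/2}$ and use \eqref{second}, noting that $h(s)\ge s^{p-2}$ for $s\ge1$. This gives
\[
\int(\eta^2\omega^{\beta+p})^{1+\frac2n}\,dz\le\Big(c(\beta+2)^2\int\big(|D\eta|^2+\eta|\partial_t\eta|\big)\omega^{\beta+q}\,dz\Big)^{1+\frac2n}.
\]
The exponents $m_i:=\frac{n+2}2(q-p)+q(1+\frac2n)^i$ satisfy $m_{i+1}=(1+\frac2n)(m_i-q+p)$. Moser's iteration with $\beta=m_i-q$ therefore yields
\[
\sup_{Q_{r-d}}\omega^q\le c(d)\int_{Q_{r-d/2}}\omega^{m_0}\,dz,
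\]
which is bounded by Step 2.

\emph{Step 4.} We remove the extra assumption by gluing $A$ to a radial field; compare the approximations in \cite{HO2,An}. For $j\ge2$ let $h_j(s):=h(\min\{\max\{s,1/j\},j\})$. Then $g_j(s):=sh_j(s)$ satisfies \eqref{gcond} and $g_j(1)=1$. Let $\phi_j$ be its primitive.

Fix smooth nondecreasing functions $\zeta_1,\zeta_2$ such that $\zeta_1(s)=s$ on $[0,1]$, $\zeta_1$ is constant on $[2,\infty)$, $\zeta_2=0$ on $[0,\frac12]$, and $\zeta_2(s)=s$ on $[1,\infty)$. Take a cut-off function $\chi_j\in C_0^\infty((\frac1{2j},2j))$ with $\chi_j=1$ on $[\frac1j,j]$ and $|\chi_j'(s)|\le c/s$. Define
\[
A_j(t,\xi):=\chi_j(|\xi|)A(t,\xi)+c_2\,b_j(|\xi|)\frac\xi{|\xi|},\qquad b_j(s):=g(1/j)\zeta_1(js)+g(j)\zeta_2(s/j).
\]
The derivative of $b_j(|\xi|)\xi/|\xi|$ is symmetric, with eigenvalues $b_j'(s)$ and $b_j(s)/s$, where $s=|\xi|$. They lie in $[0,ch_j(s)]$, and they are at least $h_j(s)$ for $s\notin[\frac1j,j]$. The term containing $\chi_j'$ is bounded by $ch_j(s)$ and vanishes on $[\frac1j,j]$. So for large $c_2=c_2(\data)$, the pair $(A_j,g_j)$ satisfies \eqref{Acond} and \eqref{Uhl} uniformly in $j$, and also the assumption of Steps 1--3. Moreover $|A_j-A|\le cg(1/j)$ for $|\xi|\le j/2$, and $\phi_j^*\to\phi^*$ locally uniformly.

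Let $Q':=Q_{r-d/2}$, and let $v_j$ solve $\partial_tv_j=\div A_j(t,Dv_j)$ in $Q'$ with $v_j=v^\sigma$ on $\partial_{\mathrm p}Q'$. By the maximum principle $|v_j|\le4$. Hence $|Dv_j|\le\Gamma'$ in $Q_{r-d}$, for some $\Gamma'=\Gamma'(\data,d)\ge1$. Put $G_j:=A_j(t,Dv^\sigma)-[A(\cdot,Dv)]^\sigma$. By \eqref{V1} and \eqref{energy} for $(A_j,g_j)$,
\[
|Q_{r-d}\cap\{|Dv^\sigma|>2\Gamma'\}|\le c\int_{Q'}\big[\phi_j^*(|G_j|)+|G_j||Dv^\sigma|\big]\,dz.
\]
As $j\to\infty$, $G_j$ converges uniformly to the bounded function $A(t,Dv^\sigma)-[A(\cdot,Dv)]^\sigma$. This function tends to $0$ in $L^{\phi^*}(Q')$ as $\sigma\to0$. Thus $|Dv|\le2\Gamma'$ a.e.\ in $Q_{r-d}$.
\end{proof}

\section{Comparison}\label{sec3}

Throughout this section $g(1)=1$, and cylinders are centered at the origin unless a center is shown. We first freeze the coefficients of a bounded solution. In place of higher integrability, we choose a cylinder with little energy near its boundary.

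\begin{lemma}[First comparison estimate]\label{lem:comp1}
Let $K_0:=2\Gamma(1)$. For every $\epsilon>0$ there is $\delta=\delta(\data,\epsilon)\in(0,1)$ such that the following holds. If $w$ is a solution in $Q_4$ with $|w|\le4$, $|F|\le\delta$ and $\fint_{Q_4}\theta(A;B_4)\,dz\le\delta$, then
\[
\int_{Q_1\cap\{|Dw|>K_0\}}\phi(|Dw|)\,dz\le\epsilon.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cacc}, $\int_{Q_3}\phi(|Dw|)\,dz\le c$. So for each $m\in\mathbb N$ there is $r\in\{2+\frac1m,2+\frac2m,\dots,3\}$ with
\[
\int_{Q_r\setminus Q_{r-1/m}}\phi(|Dw|)\,dz\le\frac cm.
\]
The field $A_0(t,\xi):=\fint_{B_4}A(y,t,\xi)\,dy$ satisfies \eqref{Acond} and \eqref{Uhl}. Let $v$ solve $\partial_tv=\div A_0(t,Dv)$ in $Q_r$ with $v=w$ on $\partial_{\mathrm p}Q_r$. Then $|v|\le4$. By Theorem~\ref{thmLip}, $|Dv|\le\Gamma(1/m)$ in $Q_{r-1/m}$ and $|Dv|\le\Gamma(1)$ in $Q_1$.

Write $\theta:=\theta(A;B_4)\le2\Lambda$ and $s:=\min\{|Dw|,|Dv|\}$. At each point we may use the monotonicity of either $A_0$ or $A$. Hence
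\[
\big(A(z,Dw)-A_0(t,Dv)\big)\cdot(Dw-Dv)\ge c^{-1}|V(Dw)-V(Dv)|^2-\theta g(s)|Dw-Dv|.
\]
Test both equations with $w-v$, and apply \eqref{V2} with $b=\theta g(s)+g(\delta)$. Since $\phi^*(\theta g(s))\le c\theta\phi(s)$ and $\int_{Q_r}s\,dz\le c$, we find
\[
\int_{Q_r}|V(Dw)-V(Dv)|^2\,dz\le c\int_{Q_r}\theta\phi(s)\,dz+cg(\delta)\le\frac cm+c\,\Gamma(1/m)^q\delta+c\delta^{p-1}.
\]
Choose $m$ large and then $\delta$ small. The claim follows from \eqref{V1}.
\end{proof}

The next lemma passes an oscillation bound to a smaller scale with no loss in the constant.

\begin{lemma}\label{lem:osc}
There is $\epsilon_0=\epsilon_0(\data)\in(0,1/q)$ such that the following holds. Let $w$ be a solution in $Q_{2r}$ with $|F|\le\epsilon_0$ and $\fint_{Q_{2r}}\phi(|Dw|)\,dz\le\epsilon_0$. If $|w-w_0|\le2r$ in $Q_{2r}$ for some $w_0\in\R^N$, then $|w-w_1|\le r$ in $Q_r$ for some $w_1\in\R^N$.
\end{lemma}

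\begin{proof}
By scaling we may take $r=1$. Let $w_1$ be the mean from Lemma~\ref{lem:Poin}. Then $|w-w_1|\le4$ in $Q_2$, and $|\{|w-w_1|>\frac12\}|\le\mu(\data,1)$ if $\epsilon_0$ is small. Apply Lemma~\ref{lem:DG}(2) with $\kappa=1$.
\end{proof}

\begin{lemma}\label{lem:bounded}
There are $\kappa\in(0,1]$ and $K_1\ge1$, depending only on $\data$, such that for every $\epsilon>0$ the following holds with some $\delta=\delta(\data,\epsilon)>0$. If $w$ is a solution in $Q_3$ with $|w|\le\kappa$ and $|F|\le\delta$, and $A$ is $(\delta,3)$-vanishing in $x$ on $Q_3$, then
\[
\int_{Q_1\cap\{|Dw|>K_1\}}\phi(|Dw|)\,dz\le\epsilon\int_{Q_2\cap\{|Dw|>1/K_1\}}\phi(|Dw|)\,dz.
\]
\end{lemma}

\begin{proof}
Let $K_1:=\max\{K_0,2/\epsilon_0\}$. By Lemma~\ref{lem:cacc}, we can fix $\kappa\le\epsilon_0$ so that, for $\delta\le\kappa$,
\[
\int_{Q_2}\phi(|Dw|)\,dz\le c\kappa<\epsilon_0|Q_{1/40}|.
\]
Let $\bar z\in Q_1\cap\{|Dw|>K_1\}$ be a Lebesgue point of $\phi(|Dw|)$. Since $\phi(K_1)>\epsilon_0$, there is $\rho=\rho(\bar z)\in(0,\frac1{40})$ with
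\[
\fint_{Q_\rho(\bar z)}\phi(|Dw|)\,dz=\epsilon_0,\qquad\fint_{Q_r(\bar z)}\phi(|Dw|)\,dz\le\epsilon_0\quad\text{for }\rho\le r\le1.
\]
The equality and $\phi(1/K_1)\le\epsilon_0/2$ imply
\begin{equation}\label{measure}
|Q_\rho(\bar z)|\le\frac2{\epsilon_0}\int_{Q_\rho(\bar z)\cap\{|Dw|>1/K_1\}}\phi(|Dw|)\,dz.
\end{equation}

We have $|w|\le1$ in $Q_1(\bar z)$. By Lemma~\ref{lem:osc} and induction, for every $r=2^{-i}\in[\rho,1]$ there is $w_i\in\R^N$ with $|w-w_i|\le r$ in $Q_r(\bar z)$. Choose such an $r$ in $[20\rho,40\rho)$ and rescale $w-w_i$ from $Q_r(\bar z)$ to $Q_4$. For small $\delta$, Lemma~\ref{lem:comp1} gives
\[
\int_{Q_{5\rho}(\bar z)\cap\{|Dw|>K_1\}}\phi(|Dw|)\,dz\le\epsilon(r/4)^{n+2}\le c\epsilon|Q_\rho(\bar z)|.
\]
Vitali's lemma provides disjoint cylinders $Q_\rho(\bar z)\subset Q_2$ such that the corresponding $Q_{5\rho}(\bar z)$ cover $Q_1\cap\{|Dw|>K_1\}$ up to a null set. We sum, use \eqref{measure}, and rename $\epsilon$.
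\end{proof}

We now remove the bounds on the solution and on $F$.

\begin{lemma}[Second comparison estimate]\label{lem:comp2}
Let $K:=2K_1$. For every $\epsilon\in(0,1)$ there are $\delta,\tau\in(0,1)$ and $c_\epsilon\geq 1$, depending only on $\data$ and $\epsilon$, such that the following holds. If $u$ is any solution in $Q_4$ and $A$ is $(\delta,4)$-vanishing in $x$ on $Q_4$, then
\[
\int_{Q_1\cap\{|Du|>K\}}\phi(|Du|)\,dz\le\epsilon\int_{Q_3\cap\{|Du|>1/K\}}\phi(|Du|)\,dz+c_\epsilon\mathcal R,
\]
where
\[
\mathcal R:=\int_{Q_3\cap\{|u|>\tau\}}\big[1+\phi(|Du|)\big]\,dz+\int_{Q_3\cap\{|F|>\tau\}}\phi(|F|)\,dz.
\]
\end{lemma}

\begin{proof}
Take $\kappa$ and $\delta$ from Lemma~\ref{lem:bounded} and $\mu=\mu(\data,\kappa)$ from Lemma~\ref{lem:DG}. Set $\tau:=\min\{\kappa/4,\mu,\delta\}$. Fix $T\in C_0^\infty(\R^N;\R^N)$ with $|T|\le2\tau$ and $T(y)=y$ for $|y|\le\tau$. Define
\[
\bar u:=T(u),\qquad\bar F:=F\one_{\{|F|\le\tau\}},\qquad J:=A(z,Du)-h(|F|)F.
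\]
Testing $\partial_tu=\div J$ with $DT(u)^{\top}\zeta$, where $\zeta\in C_0^\infty(Q_4;\R^N)$, we obtain
\[
\partial_t\bar u=\div\bar J+f,\qquad\bar J:=DT(u)J\in L^{\phi^*},\quad f:=-\sum_{l=1}^nD^2T(u)[D_lu,J_l]\in L^1.
\]
Consequently, for small $\sigma$,
\[
\partial_t\bar u^\sigma-\div A(z,D\bar u^\sigma)=-\div\big(h(|\bar F|)\bar F+G_\sigma\big)+f^\sigma\quad\text{in }Q_3,
\]
where $G_\sigma:=A(z,D\bar u^\sigma)-h(|\bar F|)\bar F-\bar J^\sigma$. As $\sigma\to0$, we have $D\bar u^\sigma\to D\bar u$ in $L^\phi(Q_3)$, $f^\sigma\to f$ in $L^1(Q_3)$, and
\[
G_\sigma\to G:=A(z,D\bar u)-h(|\bar F|)\bar F-\bar J\quad\text{in }L^{\phi^*}(Q_3).
\]

Let $w_\sigma$ solve \eqref{maineq} in $Q_3$, with $\bar F$ in place of $F$ and $w_\sigma=\bar u^\sigma$ on $\partial_{\mathrm p}Q_3$. By Lemma~\ref{lem:DG}(1), $|w_\sigma|\le\kappa$, so Lemma~\ref{lem:bounded} applies to $w_\sigma$. Put $\mathcal E_\sigma:=\int_{Q_3}|V(Du)-V(Dw_\sigma)|^2\,dz$. Using \eqref{V1}, then Lemma~\ref{lem:bounded}, and then \eqref{V1} again, we get
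\begin{equation}\label{transfer}
\int_{Q_1\cap\{|Du|>K\}}\phi(|Du|)\,dz\le c\,\mathcal E_\sigma+c\epsilon\int_{Q_2\cap\{|Du|>1/K\}}\phi(|Du|)\,dz.
\end{equation}
Since $|\bar u^\sigma-w_\sigma|\le2$, estimate \eqref{energy} gives
\[
\limsup_{\sigma\to0}\mathcal E_\sigma\le c\int_{Q_3}\big[|V(Du)-V(D\bar u)|^2+\phi^*(|G|)+|G||D\bar u|+|f|\big]\,dz.
\]

On $\{|u|>\tau\}$ the integrand is at most $c(\tau)[\phi(|Du|)+\phi(|F|)]$, and $\phi(|F|)\le1+\phi(|F|)\one_{\{|F|>\tau\}}$. So this set contributes at most $c_\epsilon\mathcal R$. On $\{|u|\le\tau\}$ we have $D\bar u=Du$, $f=0$ and $|G|=g(|F|)\one_{\{|F|>\tau\}}$. Where $|F|>\tau$, Young's inequality and $g(|F|)\le q\phi(|F|)/\tau$ give
\[
\phi^*(g(|F|))+g(|F|)|Du|\le\epsilon\phi(|Du|)\one_{\{|Du|>1\}}+c_\epsilon\phi(|F|).
\]
Hence
\[
\limsup_{\sigma\to0}\mathcal E_\sigma\le c\epsilon\int_{Q_3\cap\{|Du|>1\}}\phi(|Du|)\,dz+c_\epsilon\mathcal R.
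\]
We insert this in \eqref{transfer}. The constant in front of $\epsilon$ depends only on $\data$, so it remains to rename $\epsilon$.
\end{proof}

\section{Proof of Theorem~\ref{mainthm}}\label{sec4}

Fix $Q_{2R,2S}\Subset\Omega_I$ with $R,S\le R_0$, and write $\cQ_r:=Q_{rR,rS}$. We start with the usual integration over levels.

\begin{lemma}\label{lem:int}
Let $U\in L^1(\cQ_2)$ and $H$ be nonnegative measurable functions, and let $K_*,C,\gamma\ge1$ and $s_0\ge0$. Suppose that for all $1\le r_1<r_2\le2$ and $s>d^{-\gamma}s_0$, where $d:=r_2-r_1$,
\[
\int_{\cQ_{r_1}\cap\{U>s\}}U\,dz\le\frac{K_*^{1-q_1}}2\int_{\cQ_{r_2}\cap\{K_*U>s\}}U\,dz+Cd^{-\gamma}\int_{\cQ_2\cap\{Cd^{-\gamma}H>s\}}H\,dz.
\]
Then, with $c=c(C,\gamma,p_1,q_1,L)$ and the convention $\psi(0)/0=0$,
\[
\int_{\cQ_1}\psi(U)\,dz\le c\,\frac{\psi(s_0)}{s_0}\int_{\cQ_2}U\,dz+c\int_{\cQ_2}\psi(H)\,dz.
\]
\end{lemma}

\begin{proof}
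The function $s\mapsto\sup_{t>0}\psi(t)\min\{(s/t)^{p_1},(s/t)^{q_1}\}$ lies between $\psi$ and $L\psi$, and satisfies $\mathrm{(Inc)}_{p_1}$ and $\mathrm{(Dec)}_{q_1}$. So we may assume $L=1$. Then $\Theta(t):=\int_0^t\psi(s)s^{-2}\,ds\approx\psi(t)/t$, and $\Theta(bt)\le b^{q_1-1}\Theta(t)$ for $b\ge1$.

For $k>0$ let $\Upsilon(r):=\int_{\cQ_r}U\,\Theta(\min\{U,k\})\,dz$, which is bounded on $[1,2]$. Multiply the hypothesis by $\Theta'(s)$ and integrate over $0<s<k$, bounding the left side by $\int_{\cQ_2}U\,dz$ when $s\le d^{-\gamma}s_0$. Fubini's theorem gives
\[
\Upsilon(r_1)\le\frac12\Upsilon(r_2)+cd^{-\gamma q_1}\left(\Theta(s_0)\int_{\cQ_2}U\,dz+\int_{\cQ_2}\psi(H)\,dz\right).
\]
The iteration lemma \cite[Lemma 6.1]{Gi} bounds $\Upsilon(1)$ by a multiple of the bracket. Let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
\emph{Step 1: the estimate.} We may assume $u_0=0$. Let
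\[
U:=\phi(|Du|),\qquad H:=\phi(|u|/R)+|u|^2/S^2+\phi(|F|).
\]
Given $1\le r_1<r_2\le2$ and any $\lambda>0$, put $d:=r_2-r_1$ and
\begin{equation}\label{rho}
\rho:=\frac d{16}\min\big\{R,\,S\sqrt{h(\lambda)}\big\}.
\end{equation}
Cover $\cQ_{r_1}$ by finitely many cylinders $Q_\rho^\lambda(z_i)$, with $z_i\in\cQ_{r_1}$, such that no point lies in more than $c_n=c(n)$ of the $Q^\lambda_{8\rho}(z_i)$. The latter are contained in $\cQ':=\cQ_{r_1+d/2}$, and their two radii are at most $R_0$. Set
\[
K_*:=K^{2q},\qquad\epsilon:=\frac{K_*^{1-q_1}}{4c_n},
\]
and take $\delta$ and $\tau$ from Lemma~\ref{lem:comp2}. This fixes $\delta=\delta(\data,q_1)$. From now on constants may depend on $q_1$.

We rescale each $Q^\lambda_{4\rho}(z_i)$ by \eqref{scaling}, apply Lemma~\ref{lem:comp2}, scale back and sum. This gives
\begin{equation}\label{summed}
\begin{split}
\int_{\cQ_{r_1}\cap\{|Du|>K\lambda\}}U\,dz&\le c_n\epsilon\int_{\cQ'\cap\{|Du|>\lambda/K\}}U\,dz+c\int_{\cQ'\cap\{|F|>\tau\lambda\}}\phi(|F|)\,dz\\
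&\quad+c\int_{\cQ'\cap\{|u|>\tau\lambda\rho\}}\big[\phi(\lambda)+U\big]\,dz.
\end{split}
\end{equation}
Let $k:=\tau\lambda\rho/2$. By \eqref{rho}, on $\{|u|>k\}$ we have
\[
\frac{|u|}R>\frac{\tau d}{32}\lambda\qquad\text{or}\qquad\frac{|u|^2}{S^2}>\Big(\frac{\tau d}{32}\Big)^2\lambda g(\lambda).
\]
In either case $\phi(K\lambda)<cd^{-q}H$, and the same is true on $\{|F|>\tau\lambda\}$. Next we use Lemma~\ref{lem:cacc} with $l=2k$ and a cut-off function between $\cQ'$ and $\cQ_{r_2}$. Since $|D\eta|\le c/(dR)$ and $|\partial_t\eta|\le c/(dS^2)$, it gives
\[
\int_{\cQ'\cap\{|u|>2k\}}U\,dz\le cd^{-q}\int_{\cQ_2\cap\{|u|>k\}}H\,dz.
\]
Thus \eqref{summed} yields the hypothesis of Lemma~\ref{lem:int}, with $s=\phi(K\lambda)$, $\gamma=q$ and $s_0=0$. This proves \eqref{mainest}.

\emph{Step 2: the implication.} We have to handle the term $\phi(|u|/R)$. Here constants $C$ may depend on $u$, $g$ and the cylinder. For $B\times I'\Subset\Omega_I$ let $M:=\cM(|Du|\one_B)$. By \eqref{Hedberg} with $r=2$, we have $|u|\le C(1+M)^{n/(n+2)}$ in $B\times I'$. Hence
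\begin{equation}\label{phiu}
\phi(|u|)\le C(1+M)^{-\frac{2p}{n+2}}\phi(1+M)\le C(1+\phi(M))^{\vartheta_0},\qquad\vartheta_0:=1-\tfrac{2p}{q(n+2)}.
\end{equation}
Let $\phi(|F|)\in L^\psi_\loc$. We show that $U\in L^\psi_\loc$ if either $|u|^2\in L^\psi_\loc$, or there is $\vartheta\in[\vartheta_0,1)$ such that
\begin{equation}\label{alt}
|u|^2\le C(1+\phi(M))^\vartheta\quad\text{on every }B\times I'\Subset\Omega_I.
\end{equation}
In the first case put $\vartheta:=\vartheta_0$.

For $1\le m\le q_1$ let $\psi_m(s):=\min\{\psi(s),s^m\}$. These functions satisfy $\mathrm{(aInc)}_{\min\{p_1,m\}}$ and $\mathrm{(aDec)}_{q_1}$. So for $m>1$, \eqref{mainest} holds for $\psi_m$ with the same $\delta$. Clearly $U\in L^{\psi_1}_\loc$.

Suppose that $U\in L^{\psi_m}_\loc$, and let $m':=\min\{m/\vartheta,q_1\}$. The maximal theorem for $\psi_m\circ\phi$ gives $\phi(M)\in L^{\psi_m}(B\times I')$. We have $\psi_{m'}\le\psi$, and $\psi_{m'}(s^\vartheta)\le\psi_m(s)$ for $s\ge1$. It follows that $\phi(|u|)+|u|^2+\phi(|F|)\in L^{\psi_{m'}}_\loc$. By \eqref{mainest}, $U\in L^{\psi_{m'}}_\loc$. After finitely many steps we reach $m=q_1$, and $\psi_{q_1}\approx\psi$ on $[1,\infty)$.
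\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{sec5}

We keep $\epsilon,\delta,\tau,K_*,U$ and $M$ from Section~\ref{sec4}. Constants $C$ may depend on $u$, $F$, $g$ and the cylinder.

\begin{proof}[Proof of \textup{(1)}]
Let $u\in L^\infty_\loc(I;L^r_\loc(\Omega))$ with $r>\frac{n(2-p)}p$, that is, $\frac{2n}{n+r}<p$. By \eqref{Hedberg}, $|u|^2\le C(1+M)^{2n/(n+r)}$. So \eqref{alt} holds, and $U\in L^\psi_\loc$. If $p>\frac{2n}{n+2}$, we can take $r=2$. It remains to show that for $p=\frac{2n}{n+2}$ we can take some $r>2$.

Fix $Q_{2R}\Subset\Omega_I$. By \eqref{phiu}, $\phi(|u|)\in L^{1/\vartheta_0}(Q_{2R})$. Also $\phi(|F|)\in L^{p_1}(Q_{2R})$ and $|Q_{2R}\cap\{|u|>k\}|\le Ck^{-2}$. H\"older's inequality gives $\gamma=\gamma(\data,p_1)>0$ such that
\[
\int_{Q_{2R}\cap\{|u|>k\}}\big[1+\phi(|u|)+\phi(|F|)\big]\,dz\le Ck^{-\gamma}\quad\text{for }k\ge1.
\]
For $k_0\ge1$ and $i\ge0$ put
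\[
R_i:=R+\frac R{i+1},\qquad k_i:=4^ik_0,\qquad Y_i:=\int_{Q_{R_i}\cap\{|u|>k_i\}}|u|^2\,dz+k_i^{-\gamma}.
\]
By Lemma~\ref{lem:cacc}, the function $f_i:=(|u|-2k_i)_+$ satisfies
\begin{equation}\label{tail}
\sup_{|t-t_0|<R_{i+1}^2}\int_{B_{R_{i+1}}}f_i^2\,dx+\int_{Q_{R_{i+1}}}\big[|Df_i|^p+f_i^p\big]\,dz\le C(i+1)^{2q}Y_i.
\end{equation}
We have $|u|\le2f_i$ on $\{|u|>k_{i+1}\}$. The embedding $W^{1,p}\subset L^2$ gives $\|f_i\|_2^2\le C\|f_i\|_2^{2-p}\|f_i\|_{W^{1,p}}^p$ on each slice. Hence, with $\beta:=1-p/2>0$ and $C_1$ independent of $k_0$,
\[
Y_{i+1}\le C_1(i+1)^{4q}Y_i^{1+\beta}+k_{i+1}^{-\gamma}.
\]
Choose $y>0$ with $C_1(i+1)^{4q}(y2^{-\gamma i})^\beta\le2^{-\gamma-1}$ for all $i$. Then choose $k_0$ so large that $Y_0\le y/2$; in particular $k_0^{-\gamma}\le y/2$. By induction, $Y_i\le y2^{-\gamma i}$ for all $i$. Now \eqref{tail} gives, for $2<r<2+\gamma/2$,
\[
\sup_{|t-t_0|<R^2}\int_{B_R}|u|^r\,dx\le C+C\sum_{i\ge0}4^{(r-2)i}(i+1)^{2q}2^{-\gamma i}<\infty.\qedhere
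\]
\end{proof}

\begin{proof}[Proof of \textup{(2)}]
One implication is Theorem~\ref{mainthm}. For the other, let $U\in L^\psi_\loc$.

Suppose first that $p\ge\frac{2n}{n+2p_1}$. Choose $t_*$ with $U(\cdot,t_*)\in L^\psi_\loc(\Omega)$. Then $u(\cdot,t_*)\in W^{1,pp_1}_\loc\subset L^{2p_1}_\loc$. At time $t_*$, \eqref{Hedberg} with $r=2p_1$ gives $|u|^2\le C(1+M)^p\le C(1+\phi(M))$. So in both cases of (2) there is $t_*$ with $|u(\cdot,t_*)|^2\in L^\psi_\loc(\Omega)$.

Let $B_{2R}\times I'\Subset\Omega_I$ with $t_*\in I'$, and let $J:=A(z,Du)-h(|F|)F$. Extend $u$, $Du$ and $J$ by zero for $x\notin B_{2R}$, and put
\[
M_1:=1+\cM(|Du|),\qquad M_2:=1+\int_{I'}\cM(|J(\cdot,t)|)\,dt,\qquad M_3:=\cM(|u(\cdot,t_*)|).
\]
Since $\phi^*(|J|)\le c[U+\phi(|F|)]$, the maximal theorem and Jensen's inequality show that $\phi(M_1)$, $\phi^*(M_2)$ and $M_3^2$ belong to $L^\psi(B_R\times I')$.

Let $u_\rho$ be the mollification of $u$ in $x$ at a scale $\rho\le R$. On $B_R\times I'$ we have $|u-u_\rho|\le c\rho M_1$ and $|u_\rho(\cdot,t_*)|\le cM_3$. From $\partial_tu=\div J$ we get $|u_\rho(\cdot,t)-u_\rho(\cdot,t_*)|\le cM_2/\rho$. Thus, at almost every point,
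\[
|u|\le c(\rho M_1+M_2/\rho+M_3)\quad\text{for all }\rho\le R.
\]
If $(M_2/M_1)^{1/2}\le R$, we take this value for $\rho$. Otherwise \eqref{Hedberg} gives $|u|\le CM_1\le C(M_1M_2)^{1/2}$. In both cases
\[
|u|^2\le C(M_1M_2+M_3^2)\le C\big(\phi(M_1)+\phi^*(M_2)+M_3^2\big)\in L^\psi(B_R\times I').\qedhere
\]
\end{proof}

\begin{proof}[Proof of \textup{(3)}]
We first check that $\{|u|>2\}$ has finite measure in $\R^{n+1}$. Let $v:=\min\{(|u|-1)_+,1\}$. The measure of $\{v(\cdot,t)>0\}$ is bounded uniformly in $t$. By the Sobolev and Young inequalities,
\[
\int_{\R^n}\phi(v)\,dx\le C\int_{\R^n}g(v)|Dv|\,dx\le\frac12\int_{\R^n}\phi(v)\,dx+C\int_{\R^n}U\,dx.
\]
Integration in $t$ gives the claim.

Inequality \eqref{summed} now holds for every $\rho>0$, with $\R^{n+1}$ in place of $\cQ_{r_1}$ and $\cQ'$. As $\rho\to\infty$, its last term tends to $0$ by dominated convergence. Hence
\[
\int_{\{U>s\}}U\,dz\le\frac{K_*^{1-q_1}}2\int_{\{K_*U>s\}}U\,dz+c\int_{\{c\phi(|F|)>s\}}\phi(|F|)\,dz\quad\text{for all }s>0.
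\]
We integrate as in Lemma~\ref{lem:int}. Since $U\in L^1(\R^{n+1})$, the first term on the right is absorbed directly.
\end{proof}

\begin{proof}[Proof of \textup{(4)}]
Consider first a solution in $Q_5$, where $g(1)=1$ and $A$ is as in Lemma~\ref{lem:comp2}. We claim that if $E:=\int_{Q_5}[U+\phi(|F|)]\,dz$ is at most some $E_0=E_0(\data,q_1)>0$, then
\begin{equation}\label{super}
\int_{Q_1\cap\{|Du|>K\}}U\,dz\le2\epsilon\int_{Q_4\cap\{|Du|>1/K\}}U\,dz+c\int_{Q_4\cap\{|F|>\tau\}}\phi(|F|)\,dz.
\end{equation}
Write $o(1)$ for quantities that tend to $0$ with $E$, at a rate depending only on $\data$ and $q_1$. After subtracting a constant from $u$, Lemma~\ref{lem:Poin} and \eqref{small} give $\int_{Q_5}[\phi(|u|)+|u|^p+|Du|^p]\,dz=o(1)$.

For $4\le r\le5$ let $m(r):=\sup_{|t|<r^2}\|u(\cdot,t)\|_{L^2(B_r)}$. The embedding $W^{1,p}\subset L^2$ gives $\int_{Q_r}|u|^2\,dz\le o(1)m(r)^{2-p}$. So by Lemma~\ref{lem:cacc}, for $4\le r_1<r_2\le5$,
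\[
m(r_1)^2\le o(1)\frac{1+m(r_2)^{2-p}}{(r_2-r_1)^q}\le\frac12m(r_2)^2+\frac{o(1)}{(r_2-r_1)^{2q/p}}.
\]
The iteration lemma gives $m(4)=o(1)$. By \eqref{Hedberg} with $B=B_4$, we get $|u|\le o(1)(1+M)^{n/(n+2)}$ in $Q_4$. For small $E$ it follows that
\[
M>2\quad\text{and}\quad1+\phi(|u|)+|u|^2\le o(1)\phi(M)\qquad\text{on }Q_4\cap\{|u|>\tau/2\}.
\]
Where $M>2$ we have $M\le2\cM(|Du|\one_{B_4\cap\{|Du|>1\}})$. Lemma~\ref{lem:cacc} with $k=\tau/2$ and $l=\tau$, together with the maximal theorem, therefore gives
\[
\mathcal R\le o(1)\int_{Q_4\cap\{|Du|>1\}}U\,dz+c\int_{Q_4\cap\{|F|>\tau\}}\phi(|F|)\,dz.
\]
Now \eqref{super} follows from Lemma~\ref{lem:comp2}.

We return to the covering of Section~\ref{sec4}, with $S=R$. After rescaling $Q^\lambda_{5\rho}(z_i)$ to $Q_5$, we have by \eqref{rho}
\[
E=\frac1{\lambda^2\rho^{n+2}}\int_{Q^\lambda_{5\rho}(z_i)}\big[U+\phi(|F|)\big]\,dz\le cd^{-n-2}\frac{\mathcal D(\lambda_0)}{\mathcal D(\lambda)}.
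\]
The function $\mathcal D$ satisfies $\mathrm{(Inc)}_\beta$ with $\beta:=\frac{p(n+2)-2n}2>0$. So $E\le E_0$ whenever $\lambda\ge cd^{-(n+2)/\beta}\lambda_0$. For these $\lambda$ we sum the rescaled inequalities \eqref{super}. This gives the hypothesis of Lemma~\ref{lem:int} with $H=\phi(|F|)$, $s_0=c\phi(\lambda_0)$ and $\gamma=q(n+2)/\beta$, and the estimate follows.
\end{proof}

\end{document}
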